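\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1.0in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\minlin}[1]{\ensuremath{\textnormal{\textsc{Min-2-Lin}}(\ZZ_{#1})}}
\newcommand{\gapcsp}{\ensuremath{\textnormal{\textsc{Gap}}_{\eta}\ \textnormal{\textsc{Max-2-CSP}}}}
\newcommand{\Solve}{\textsf{Solve}}
\DeclareMathOperator{\ord}{ord}

\newcommand{\problembox}[2]{%
  \begin{center}
  \fbox{\parbox{0.95\textwidth}{#1\\[4pt]
  \begin{tabular}{l p{0.73\textwidth}}#2\end{tabular}}}
  \end{center}}

\title{A Short Proof of Optimal FPT-Approximability\\ for Modular Linear Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
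\maketitle

\begin{abstract}
  We give a short proof of the theorem of Dabrowski, Jonsson, Ordyniak, Osipov and
  Wahlstr\"om that determines the FPT-approximability of \minlin{m}.
  This problem asks whether a system of two-variable linear equations modulo $m$
  becomes satisfiable after deleting $k$ equations. Their theorem says that, under the ETH,
  the best achievable factor is $\omega(m)$, the number of distinct primes dividing $m$.
  \begin{itemize}
    \item \textbf{Algorithm.} For a prime power $q$, we solve \minlin{q}
      deterministically in time $q^{O(k^2)} n^{O(1)}$, which yields the factor $\omega(m)$.
      The proof assumes only textbook facts about minimum cuts. It does not use
      the flow-augmentation algorithm for \textsc{MinSat}, biased graphs or random sampling.
    \item \textbf{Lower bound.} We rule out the factor $\omega(m)-\eps$ by one direct
      reduction from the gap version of \textsc{Max-2-CSP}, on an arbitrary constraint graph.
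      It replaces a chain of four reductions that starts from complete constraint graphs.
  \end{itemize}
  The main idea of the algorithm is to rescale the variables so that no satisfied equation
  joins a unit to a non-unit. The variables with unit values then form a small cut in an
  ordinary graph, and we can recurse along a chain of minimum cuts.
\end{abstract}

\section{Introduction}\label{sec:intro}

Whether a system of linear equations modulo $m$ has a solution can be decided in
polynomial time. It is much harder to tell how far an unsolvable system is from having one.
In \textsc{Min-$r$-Lin}$(\ZZ_m)$, every equation has at most $r$ variables, and we ask for
an assignment that violates at most $k$ equations. Already \minlin{2} contains the NP-hard
problem \textsc{Edge Bipartization}, so it is natural to take $k$ as a parameter and to look
for exact or approximate algorithms that run in FPT time.

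Dabrowski, Jonsson, Ordyniak, Osipov and Wahlstr\"om studied this question in a series of
papers. Write $\omega(m)$ for the number of distinct primes dividing $m$. Their earlier work
shows the following.
\begin{enumerate}
  \item For $r\geq 3$, approximation within any constant factor is W[1]-hard~\cite{esa}.
  \item \minlin{m} is in FPT for prime $m$, and W[1]-hard if $\omega(m)\geq 2$~\cite{talg}.
  \item The factor $2\omega(m)$ can be achieved for \minlin{m} in FPT time~\cite{esa}.
  \item If $\omega(m)\geq 2$, the ETH excludes every factor below $2$~\cite{rings}.
\end{enumerate}
They recently closed the remaining gap, which included the complexity of \minlin{4}.

\begin{theorem}[\cite{source}]\label{thm:main}
  For every integer $m\geq 2$, \minlin{m} has a factor-$\omega(m)$ FPT-approximation
  algorithm. Assuming the ETH, it has no factor-$(\omega(m)-\eps)$ FPT-approximation
  algorithm for any $\eps>0$.
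\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:main}. The proof
in~\cite{source} is the only earlier one that we know.

\paragraph*{Technical overview.}
The algorithm of~\cite{source} relaxes the problem to a Boolean formula that assigns a coset
to each variable. It solves the formula with the \textsc{MinSat} algorithm of Kim et
al.~\cite{flow3}, which rests on flow augmentation. To turn cosets into values, it uses a new
sampling theorem for biased graphs, called balanced subgraph covering. That theorem builds on
the important balanced subgraphs of~\cite{talg}, and it has since been applied
in~\cite{alpay}. The algorithm is then derandomized with cover-free families and perfect
hashing. The lower bound passes through three intermediate problems and uses Tur\'an's theorem.

We use none of these ingredients. Our algorithm works with linear equations throughout and
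simplifies them by changes of variables. Our reduction writes down the equations directly.
Besides the Chinese Remainder Theorem, we use two results without proof: the basic properties
of minimum cuts (Proposition~\ref{prop:cuts}), and the hardness of approximating
\textsc{Max-2-CSP} (Theorem~\ref{thm:csp}), which is also the starting point of~\cite{source}.

\subsection{Congruence Systems}

The central case consists of systems over $\ZZ_{p^d}$ in which every equation has the form
$u\equiv rv \pmod{p^j}$ with $r$ a unit and $j\geq 1$, and some variables are \emph{pinned} to
prescribed values. Such an equation is violated whenever one variable is a unit and the other
is not. For a connected system there are three cases.
\begin{itemize}
  \item If no pin is a unit, we may assume that no value is a unit, and divide by $p$.
  \item If there are pins of both kinds, we split the system along a maximal chain of minimum
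    cuts between them and recurse on the pieces.
  \item If all pins are units, we try to build a solution out of units, one equation at a
    time. If we get stuck, we learn a set of at most $2k+2$ variables, one of which must be a
    non-unit. Guessing that variable and its value leads to the second case.
\end{itemize}
Recursion between consecutive minimum cuts comes from the treewidth reduction of Marx,
O'Sullivan and Razgon~\cite{mor}, and it also appears in undirected flow
augmentation~\cite{flow2}. We measure progress by twice the budget minus the minimum cut value,
as Chen, Liu and Lu do~\cite{cll}. The third case uses iterative compression~\cite{rsv} and
divides by the current assignment, an operation known for gain graphs as
switching~\cite{zaslavsky}.

\subsection{Algorithm for \texorpdfstring{\minlin{m}}{Min-2-Lin}}

As observed in~\cite{esa}, the upper bound follows from an exact algorithm for prime powers.

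\begin{theorem}\label{thm:primepower}
  For every prime power $q$, there is a deterministic algorithm for \minlin{q} that runs in
  time $q^{O(k^2)}n^{O(1)}$ and returns an assignment of cost at most $k$ if one exists.
\end{theorem}

The running time obtained in~\cite{source} is $2^{(k+q)^{O(1)}}n^{O(1)}$, with an exponent of
degree at least four in $k$. Its authors ask whether this can be improved, and suggest
replacing the \textsc{MinSat} solver by a dedicated algorithm. Theorem~\ref{thm:primepower}
does so.

We first make the equations homogeneous, as in~\cite{talg,esa}. We then guess, for every
variable, a power of $p$ that divides its value. All these guesses are read off from a single
important cut~\cite{marx,cll} in an auxiliary graph, which is a coarser version of the graphs
in~\cite{rings,source}. Dividing out these powers leaves a congruence system.

\subsection{Hardness of FPT Approximation}

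An equation over $\ZZ_m$ acts in $\ell=\omega(m)$ independent coordinates, and deleting it
removes it from all of them. Following~\cite{talg,source}, we place a cut problem in each
coordinate, built from the choice gadgets of~\cite{mr,source}. In~\cite{source}, the $\ell$
coordinates are compared on edge-disjoint $\ell$-cliques of the constraint graph, which is why
that graph has to be dense. We instead compare each pair of coordinates on its own,
independently chosen constraint, so no cliques are needed. This device is borrowed from
multi-prover proof systems; see Feige~\cite{feige} and Chuzhoy and Naor~\cite{cn}.

\paragraph*{Roadmap.}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:congruence} solves congruence
systems, and Section~\ref{sec:algorithm} derives the upper bound. Section~\ref{sec:hardness}
proves the lower bound, and Section~\ref{sec:conclusion} has some closing remarks.

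\section{Preliminaries}\label{sec:prelims}

\paragraph*{Rings.}
Let $p$ be a prime. The \emph{order} $\ord(a)$ of $a\in\ZZ_{p^d}$ is the largest $i\leq d$ such
that $p^i$ divides $a$. Thus $\ord(0)=d$, and the units are the elements of order $0$. Every $a$
is $p^{\ord(a)}$ times a unit, and $\ord(ab)=\min\{d,\ord(a)+\ord(b)\}$.
Write $m=q_1\cdots q_\ell$, where $\ell=\omega(m)$ and the $q_i$ are powers of distinct primes.
By the Chinese Remainder Theorem, taking residues is an isomorphism from $\ZZ_m$ to
$\ZZ_{q_1}\oplus\dots\oplus\ZZ_{q_\ell}$.

\paragraph*{Linear equations.}
We write every equation as $au+bv=c$ with two distinct variables $u,v$, using zero coefficients
where necessary. An equation is either \emph{soft} or \emph{crisp}. The \emph{cost} of an
assignment is the number of equations it violates, or $\infty$ if it violates a crisp one.

\problembox{\minlin{m}}{%
  \textsc{Instance:} & A multiset of soft and crisp equations $au+bv=c$ over $\ZZ_m$, and an
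  integer $k$.\\
  \textsc{Parameter:} & $k$.\\
  \textsc{Question:} & Is there an assignment of cost at most $k$?}

\paragraph*{Pins and branching.}
In Sections~\ref{sec:congruence} and~\ref{sec:algorithm}, a \emph{system} $I$ consists of
variables, soft equations and \emph{pins}. A pin prescribes the value of one variable, and an
assignment to $I$ must respect all pins. The \emph{size} $n$ of $I$ is its number of variables
plus its number of equations. To \emph{solve} $(I,k)$ is to return an assignment of cost at most
the \emph{budget} $k$, or to report correctly that there is none. In running time bounds, $k$
stands for $\max\{k,1\}$.

Let $F$ be a set of equations of a system over $\ZZ_q$, and let $V(F)$ be the set of their
variables. To \emph{branch on $F$} is to try all ways of pinning the unpinned variables of
$V(F)$. In each branch we delete $F$ and lower the budget by the number of equations of $F$ that
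the pins violate, discarding the branch if the budget becomes negative. There are at most
$q^{2|F|}$ branches. The assignments to $I$ of cost at most $k$ are exactly the assignments that
are within budget in some branch.

\paragraph*{Graphs.}
Graphs are undirected and may have parallel edges. For a vertex set $X$, let $\delta(X)$ be the
set of edges with exactly one end in $X$. For disjoint, possibly empty vertex sets $S$ and $T$,
an \emph{$(S,T)$-cut} is a vertex set $X$ that contains $S$ and avoids $T$. Its \emph{value} is
$|\delta(X)|$, and it is \emph{minimum} if its value is least possible.

\begin{proposition}[See, e.g., {\cite[Chapter~8]{book}}]\label{prop:cuts}
  The minimum $(S,T)$-cuts are closed under union and intersection. The inclusion-wise smallest
  and largest of them can be computed in polynomial time.
\end{proposition}

A maximal chain of minimum cuts can therefore be computed in polynomial time. Start with the
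smallest one. Given a member $X$, compute the smallest minimum $(X\cup\{v\},T)$-cut for each
$v\notin X\cup T$. Among those that have the same value as $X$, if any, continue with one that
has the fewest vertices.

\paragraph*{Parameterized approximation.}
A \emph{factor-$c$ FPT-approximation algorithm} runs in time $f(k)n^{O(1)}$ for a computable
function $f$. It accepts if some assignment has cost at most $k$, and rejects if every
assignment has cost greater than $ck$.

\section{Congruence Systems}\label{sec:congruence}

Let $q=p^d$. A system over $\ZZ_q$ is a \emph{congruence system} if every equation has the form
\[
  u\equiv rv \pmod{p^j},\qquad\text{where $1\leq j\leq d$ and $p\nmid r$.}
\]
Both $r$ and $j$ may depend on the equation. The system is \emph{plain} if $r=1$ in all
equations. We prove the following.

\begin{theorem}\label{thm:congruence}
  If $I$ is a congruence system over $\ZZ_q$, then $(I,k)$ can be solved in time
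  $q^{O(k^2)}n^{O(1)}$.
\end{theorem}

We use the following observation repeatedly.
\begin{equation}\label{eq:units}\tag{$*$}
  \text{In a satisfied congruence, either both variables have unit values or neither has.}
\end{equation}
View $I$ as a graph whose vertices are the variables and whose edges are the equations. A
\emph{cut of $I$} is an $(S,T)$-cut, where $S$ is the set of variables pinned to units and $T$
is the set of variables pinned to non-units. Let $\lambda(I)$ be the minimum value of a cut of
$I$. For an assignment $\alpha$, the set $U_\alpha=\{v:\alpha(v)\text{ is a unit}\}$ is a cut of
$I$, and $\alpha$ violates every edge of $\delta(U_\alpha)$ by~\eqref{eq:units}. Hence every
assignment has cost at least $\lambda(I)$. Our measure of progress is
\[
  \mu(I,k)=2k-\lambda(I).
\]

\subsection{Splitting Along Minimum Cuts}

\begin{lemma}\label{lem:split}
  Let $I$ be a congruence system with $1\leq\lambda(I)\leq k$. Then $(I,k)$ can be solved in
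  time $q^{O(k)}n^{O(1)}$ using calls that solve instances $(J,c)$ of total size $q^{O(k)}n$.
  In each call, $J$ is an induced subsystem of $I$ with additional pins, $0\leq c\leq k$, and
  $\mu(J,c)<\mu(I,k)$.
\end{lemma}

\begin{proof}
  Compute a maximal chain $X_1\subsetneq\dots\subsetneq X_{h-1}$ of minimum cuts of $I$. Let
  $X_0=\emptyset$, and let $X_h$ be the set of all variables. Call the sets
  $B_i=X_i\setminus X_{i-1}$ \emph{blocks}. Every minimum cut $Y$ is a union of blocks. Indeed,
  if $Y$ contained some but not all of $B_i$, then $(Y\cup X_{i-1})\cap X_i$ would be a minimum
  cut strictly between $X_{i-1}$ and $X_i$.

  A \emph{port} is a variable with a neighbour in another block. Every edge leaving $B_i$ lies
  in $\delta(X_{i-1})\cup\delta(X_i)$, so each block has at most $2k$ ports.

  \smallskip\noindent\textbf{Algorithm.}
  For each block $B$ and each way of pinning its unpinned ports, let $J$ be the system induced
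  on $B$ with these additional pins. Solve $(J,c)$ for every $c\in\{0,\dots,k\}$ that satisfies
  $\mu(J,c)<\mu(I,k)$. These instances have total size at most $(k+1)q^{2k}n$. Call the returned
  assignments the \emph{candidates} for $B$.

  Now find a cheapest assignment to $I$ that consists of one candidate for each block, by
  dynamic programming along the chain. The candidates chosen inside $X_i$ interact with the
  later blocks only through the at most $k$ variables of $X_i$ that are incident with
  $\delta(X_i)$. So it suffices to keep, for each of the at most $q^k$ assignments to these
  variables, one choice that violates the fewest edges inside $X_i$. Return the resulting
  assignment if it exists and has cost at most $k$. Otherwise report that there is none.

  \smallskip\noindent\textbf{Correctness.}
  Let $\alpha$ be an assignment of cost at most $k$, and let $B$ be a block. Let $J$ be the
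  system on $B$ whose ports are pinned according to $\alpha$, and let $c$ be the number of edges
  inside $B$ that $\alpha$ violates. It suffices to prove $\mu(J,c)<\mu(I,k)$. Then every block
  has a candidate that agrees with $\alpha$ on the ports and is no worse than $\alpha$ inside the
  block, and together these candidates have cost at most $k$. The required inequality is
  \begin{equation}\label{eq:progress}
    \lambda(I)<\lambda(J)+2(k-c).
  \end{equation}

  Let $Y'\subseteq B$ be a minimum cut of $J$. Then $Y=Y'\cup(U_\alpha\setminus B)$ is a cut of
  $I$, and it agrees with $U_\alpha$ outside $B$ and on the ports of $B$. Hence every edge of
  $\delta(Y)$ that is not inside $B$ belongs to $\delta(U_\alpha)$ and is violated by $\alpha$.
  There are at most $k-c$ such edges, so
  \[
    \lambda(I)\leq|\delta(Y)|\leq\lambda(J)+(k-c).
  \]
  This proves~\eqref{eq:progress} if $c<k$. If $c=k$, then all edges of $\delta(Y)$ are inside
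  $B$, and there is at least one because $\lambda(I)\geq1$. Thus $Y$ is not a union of blocks, so
  it is not a minimum cut. We get $\lambda(I)<|\delta(Y)|\leq\lambda(J)$, which is
  again~\eqref{eq:progress}.
\end{proof}

\subsection{Finding a Non-Unit}

The next lemma deals with systems whose pins are all units, where there is nothing to separate.

\begin{lemma}\label{lem:nonunit}
  Let $I$ be a congruence system in which all pinned values are units. In time
  $q^{O(k)}n^{O(1)}$, using calls that solve plain systems of size at most $n$ with budget at
  most $k$, we can find one of the following:
  \begin{enumerate}
    \item an assignment to $I$ of cost at most $k$, or
    \item a set $W$ of at most $2k+2$ variables such that every assignment to $I$ of cost at
      most $k$ gives a non-unit value to some variable of $W$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Start with the variables and pins of $I$, and add the equations one at a time. We maintain an
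  assignment $\beta$ that has only unit values and has cost at most $k$ in the current system.
  Initially, $\beta$ gives the value $1$ to all unpinned variables. If we get through all the
  equations, we return $\beta$.

  Let $I'$ be the system just after an equation has been added. Let $F$ be the set of at most
  $k+1$ equations of $I'$ that $\beta$ violates, and let $W=V(F)$. We search for an assignment
  $\gamma$ to $I'$ that has cost at most $k$ and has unit values on $W$. To do so, branch on $F$,
  keep only the branches that pin all of $W$ to units, and make the invertible substitution
  $v=\beta(v)x_v$ in all equations and pins. For each remaining equation
  $u\equiv rv\pmod{p^j}$, the units $\beta(u)$ and $r\beta(v)$ are congruent modulo $p^j$, so the
  equation becomes $x_u\equiv x_v\pmod{p^j}$. The search therefore amounts to solving at most
  $q^{2k+2}$ plain systems.

  If there is no such $\gamma$, return $W$. It has the required property because $I'$ is a
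  subsystem of $I$. Otherwise define
  \[
    \beta'(v)=\begin{cases}
      \gamma(v) & \text{if $\gamma(v)$ is a unit,}\\
      \beta(v)  & \text{otherwise.}
    \end{cases}
  \]
  Then $\beta'$ has only unit values and respects the pins. Consider an equation of $I'$ that
  $\gamma$ satisfies. By~\eqref{eq:units}, $\gamma$ gives unit values to both of its variables or
  to neither. In the first case, $\beta'$ agrees with $\gamma$ on the equation. In the second
  case, $\beta'$ agrees with $\beta$ on it, and it is not in $F$ because $\gamma$ has unit values
  on $W$. In both cases $\beta'$ satisfies the equation. So $\beta'$ has cost at most $k$ in
  $I'$, and we continue with $\beta'$ in place of $\beta$.
\end{proof}

\subsection{The Recursive Procedure}

\begin{proof}[Proof of Theorem~\ref{thm:congruence}]
  The procedure $\Solve(I,k)$ performs the first of the following steps that applies.

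  \begin{enumerate}
    \item\label{s:base}
      If $I$ has no equations, return any assignment. If $\lambda(I)>k$, report that there is
      none.
    \item\label{s:split}
      If $\lambda(I)\geq1$, apply Lemma~\ref{lem:split} and answer its calls recursively.
    \item\label{s:comp}
      If $I$ is disconnected, recurse on each component with each budget $0,\dots,k$. Combine
      the cheapest assignments found, and succeed if every component has one and their total
      cost is at most $k$.
  \end{enumerate}
  From here on, $I$ is connected and $\lambda(I)=0$, so $I$ does not have both a unit pin and a
  non-unit pin.
  \begin{enumerate}
    \setcounter{enumi}{3}
    \item\label{s:divide}
      If no variable is pinned to a unit, substitute $v=px_v$ with $x_v\in\ZZ_{p^{d-1}}$ and
      recurse. Pinned values are divided by $p$. An equation $u\equiv rv\pmod{p^j}$ becomes
      $x_u\equiv rx_v\pmod{p^{j-1}}$, and is dropped if $j=1$.
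    \item\label{s:shift}
      If $I$ is plain, choose a pinned value $s$, substitute $v=x_v+s$, and recurse.
    \item\label{s:guess}
      Otherwise apply Lemma~\ref{lem:nonunit}. If it finds an assignment, return it. If it finds
      a set $W$, then for each unpinned $w\in W$ and each non-unit $s$, recurse on $I$ with $w$
      pinned to $s$. Succeed if one of these calls does.
  \end{enumerate}

  \noindent\textbf{Correctness.}
  In Step~\ref{s:divide}, take any assignment and replace all its unit values by $0$. This
  respects the pins, and by~\eqref{eq:units} every satisfied equation stays satisfied. So we lose
  nothing by requiring all values to be multiples of $p$. In Steps~\ref{s:shift}
  and~\ref{s:guess} there is at least one pin, and all pinned values are units.
  Step~\ref{s:shift} is an invertible substitution that leaves plain equations unchanged.
  Steps~\ref{s:split} and~\ref{s:guess} are correct by Lemmas~\ref{lem:split}
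  and~\ref{lem:nonunit}, and Steps~\ref{s:base} and~\ref{s:comp} are immediate.

  \smallskip\noindent\textbf{Running time.}
  Let $k$, $d$, $q$ and $n$ refer to the initial call. Consider the recursion tree, leaving out
  the calls made inside Lemma~\ref{lem:nonunit}. The budget never increases.
  Step~\ref{s:split} decreases $\mu$. Steps~\ref{s:comp}--\ref{s:guess} start from
  $\lambda(I)=0$, so they cannot increase $\mu$. Step~\ref{s:guess} in fact decreases it, because
  it creates connected systems with pins of both kinds, and these have $\lambda\geq1$.
  Initially $\mu\leq2k$, and $\mu\geq0$ in every call that gets past Step~\ref{s:base}. Hence a
  path from the root uses Steps~\ref{s:split} and~\ref{s:guess} at most $2k+1$ times in total.
  It uses Step~\ref{s:divide} at most $d$ times, since no equations are left after that.

  Step~\ref{s:comp} produces connected systems, so it is not followed directly by itself.
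  Step~\ref{s:shift} produces a connected system with a variable pinned to $0$, so it is followed
  by Step~\ref{s:base}, \ref{s:split} or~\ref{s:divide}. The tree therefore has depth $O(k+d)$.
  Steps~\ref{s:split} and~\ref{s:guess} multiply the total size by at most $q^{O(k)}$, and the
  other steps by at most $k+1$. Since $(k+1)^d\leq2^{kd}\leq q^k$, the systems in the tree have
  total size at most
  \[
    q^{O(k^2)}\,(k+1)^{O(k+d)}\,n=q^{O(k^2)}n.
  \]
  This also bounds the number of nodes. Each node takes time $q^{O(k)}n^{O(1)}$, apart from the
  calls inside Lemma~\ref{lem:nonunit}.

  If $I$ is plain, then all systems in the tree are plain and Step~\ref{s:guess} never occurs.
  This proves the theorem for plain systems. For general $I$, we use the plain case to answer the
  calls inside Lemma~\ref{lem:nonunit}. Each node then takes time $q^{O(k^2)}n^{O(1)}$, and the
  theorem follows.
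\end{proof}

\section{Algorithm for \texorpdfstring{\minlin{m}}{Min-2-Lin}}\label{sec:algorithm}

A system is \emph{homogeneous} if every equation has the form $au=bv$. Its pins may be
arbitrary. We reduce homogeneous systems over $\ZZ_q$, where $q=p^d$, to congruence systems, and
then reduce general instances to homogeneous systems.

\subsection{Reduction to Congruence Systems}

We need a weak form of the enumeration of important cuts~\cite{marx,cll}, and include its proof.

\begin{lemma}\label{lem:cover}
  Let $H$ be a graph, $S$ a vertex set, $t\notin S$ a vertex, and $K\geq0$ an integer. In time
  $(K+1)^{K+1}|H|^{O(1)}$ we can list $(S,\{t\})$-cuts of value at most $K$ so that the following
  holds. If $A$ is an $(S,\{t\})$-cut of value at most $K$ and every component of $H[A]$ meets
  $S$, then $A$ is contained in a listed cut.
\end{lemma}

\begin{proof}
  Compute the largest minimum $(S,\{t\})$-cut $X$. If its value exceeds $K$, there is no such
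  $A$, and we stop. Otherwise list $X$, and recurse on $S\cup\{w\}$ for each of the at most $K$
  vertices $w\notin X\cup\{t\}$ that have a neighbour in $X$. No minimum $(S,\{t\})$-cut contains
  $w$, so the minimum cut value increases in each recursive call. The depth is thus at most
  $K+1$. If $A\not\subseteq X$, then $H[A]$ has a path from $S\subseteq X$ to a vertex outside
  $X$, so $A$ contains one of the vertices $w$. Then $A$ satisfies the hypothesis for
  $S\cup\{w\}$, and we conclude by induction.
\end{proof}

\begin{lemma}\label{lem:homogeneous}
  If $I$ is a homogeneous system over $\ZZ_q$, then $(I,k)$ can be solved in time
  $q^{O(k^2)}n^{O(1)}$.
\end{lemma}

\begin{proof}
  Build a graph $H$ with a vertex $t$ and vertices $v^0,\dots,v^{d-1}$ for every variable $v$.
  For $i<0$, let $v^i$ denote $t$. For every equation $au=bv$ and every $j\in\{0,\dots,d-1\}$,
  add an edge between $u^{j-\ord(a)}$ and $v^{j-\ord(b)}$, which we call the $j$-th edge of the
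  equation. (Loops at $t$ play no role.) Let $S$ consist of the vertices $v^{\ord(s)}$ such that
  $v$ is pinned to $s\neq0$.

  \smallskip\noindent\textbf{From an assignment to a cut.}
  Suppose that $I$ has an assignment of cost at most $k$. Among all such assignments, let
  $\alpha$ have the fewest non-zero values. Then
  \[
    A=\{v^{\ord(\alpha(v))}:\alpha(v)\neq0\}
  \]
  is an $(S,\{t\})$-cut. The first end of the $j$-th edge of $au=bv$ lies in $A$ if and only if
  $\ord(a\alpha(u))=j$, and the second end lies in $A$ if and only if $\ord(b\alpha(v))=j$. So a
  satisfied equation has no edge in $\delta(A)$, and a violated one has at most two. Hence
  $|\delta(A)|\leq2k$.

  Suppose that some component of $H[A]$ avoids $S$, and reset to $0$ all variables that have a
  vertex in this component. None of them is pinned. A satisfied equation whose sides were both
  zero stays satisfied. If the sides of a satisfied equation had order $j<d$, then its $j$-th edge
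  lies in $H[A]$. Thus both or neither of its variables are reset, and it stays satisfied too.
  This contradicts the choice of $\alpha$, so every component of $H[A]$ meets $S$.
  Lemma~\ref{lem:cover} with $K=2k$ therefore lists a cut that contains $A$.

  \smallskip\noindent\textbf{From a cut to a congruence system.}
  For each listed cut $X$ we do the following. Let $o(v)$ be the least $i$ with $v^i\in X$, or
  $d$ if there is none. Let $F$ be the set of at most $2k$ equations that have an edge in
  $\delta(X)$. We claim that every equation $au=bv$ outside $F$ satisfies
  \begin{equation}\label{eq:orders}
    \ord(ap^{o(u)})=\ord(bp^{o(v)}).
  \end{equation}
  If the left side is $j<d$, then the first end of the $j$-th edge is $u^{o(u)}\in X$. The second
  end $v^{j-\ord(b)}$ is then also in $X$, and in particular it is not $t$. Hence
  $o(v)\leq j-\ord(b)$, so the right side is at most the left side. This is trivially true if the
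  left side is $d$, and~\eqref{eq:orders} follows by symmetry.

  Now branch on $F$ and substitute $v=p^{o(v)}x_v$ with $x_v\in\ZZ_q$. If $v$ is pinned to
  $s\in\{0,\dots,q-1\}$, pin $x_v$ to $s/p^{o(v)}$, and discard the branch if this is not an
  integer. By~\eqref{eq:orders}, each remaining equation becomes $p^jr_1x_u=p^jr_2x_v$ with units
  $r_1,r_2$. If $j=d$, it always holds and we drop it. Otherwise it is equivalent to
  $x_u\equiv r_1^{-1}r_2x_v\pmod{p^{d-j}}$. We solve the resulting congruence system by
  Theorem~\ref{thm:congruence}.

  Any assignment found in this way yields an assignment to $I$ of cost at most $k$. Conversely,
  if $X\supseteq A$, then $p^{o(v)}$ divides $\alpha(v)$ for every $v$. The assignment
  $x_v=\alpha(v)/p^{o(v)}$ is then within budget in the branch that agrees with $\alpha$.
  Altogether we solve at most $(2k+1)^{O(k)}q^{4k}$ congruence systems, which gives the running
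  time.
\end{proof}

\subsection{General Instances}

The two remaining steps follow~\cite{talg,esa}.

\begin{proof}[Proof of Theorem~\ref{thm:primepower}]
  Replace every crisp equation by $k+1$ soft copies. Add the equations one at a time, maintaining
  an assignment $\beta$ of cost at most $k$. After an addition, $\beta$ violates a set $F$ of at
  most $k+1$ equations. Branch on $F$ and substitute $v=\beta(v)+x_v$ in all equations and pins.
  Every remaining equation $au+bv=c$ is satisfied by $\beta$, so it becomes $ax_u=-bx_v$. Solve
  each branch by Lemma~\ref{lem:homogeneous}. If some branch succeeds, it provides the next
  $\beta$. If none does, then the current subsystem has no assignment of cost at most $k$, and
  neither does the input.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
  Write $m=q_1\cdots q_\ell$ as in Section~\ref{sec:prelims}. For each $i$, reduce the instance
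  modulo $q_i$ and apply Theorem~\ref{thm:primepower} with budget $k$. Accept if all $\ell$ calls
  succeed, which they do if the instance has an assignment of cost at most $k$. Conversely,
  suppose that they return $\alpha_1,\dots,\alpha_\ell$. Combine these by the Chinese Remainder
  Theorem. The result violates an equation only if some $\alpha_i$ does, so its cost is at most
  $\ell k=\omega(m)k$.
\end{proof}

\section{Hardness of FPT Approximation}\label{sec:hardness}

We reduce from the following problem, where $0<\eta<1$ is a constant.

\problembox{\gapcsp}{%
  \textsc{Instance:} & A variable set $V$, a domain $D$, and a non-empty list $C$ of constraints
  $R(x,y)$, where $x,y\in V$ are distinct and $R\subseteq D^2$.\\
  \textsc{Parameter:} & $|C|$.\\
  \textsc{Yes:} & Some $f\colon V\to D$ satisfies all constraints.\\
  \textsc{No:} & Every $f\colon V\to D$ satisfies at most $\eta|C|$ constraints.}

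\begin{theorem}[Bafna, Karthik C.~S. and Minzer~\cite{bkm}]\label{thm:csp}
  Assuming the ETH, \gapcsp{} is not in FPT for any $0<\eta<1$.
\end{theorem}

This also follows from the theorem of Guruswami et al.~\cite{pih} by parallel
repetition~\cite{raz}. The reduction itself needs no complexity assumption.

\begin{lemma}\label{lem:reduction}
  Fix $m$ with $\ell=\omega(m)\geq2$. Given an instance $(V,D,C)$ of \gapcsp, we can construct in
  polynomial time an instance of \minlin{m} with $k=|C|^{\binom{\ell}{2}}$ whose minimum cost is
  at most $k$ in the \textsc{Yes} case, and greater than $(\ell-2\eta\ell^2)k$ in the
  \textsc{No} case.
\end{lemma}

\begin{proof}
  Write $m=q_1\cdots q_\ell$ as in Section~\ref{sec:prelims}. We may use congruences
  $u\equiv v\pmod{q_i}$, since they are expressed by the equations $(m/q_i)u=(m/q_i)v$ over
  $\ZZ_m$.

  A \emph{test} $T$ selects one constraint $R_{ij}(T_{ij},T_{ji})$ from $C$ for each pair
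  $1\leq i<j\leq\ell$. There are $k$ tests. We view the variables $T_{ij}$ as an
  $\ell\times\ell$ matrix with empty diagonal. An \emph{answer} to $T$ is a matrix $A$ of the same
  shape, with entries in $D$, such that $(A_{ij},A_{ji})\in R_{ij}$ for all $i<j$. We write
  $T_i\in V^{\ell-1}$ and $A_i\in D^{\ell-1}$ for the $i$-th rows, whose entries are indexed by
  the columns $j\neq i$. We identify $D^{\ell-1}$ with $\{1,\dots,N\}$, where $N=|D|^{\ell-1}$.

  \smallskip\noindent\textbf{Construction.}
  \begin{enumerate}
    \item For each $i\in\{1,\dots,\ell\}$ and $\rho\in V^{\ell-1}$, create variables
      $z_{i,\rho}^0,\dots,z_{i,\rho}^N$ and crisp equations $z_{i,\rho}^0=0$ and
      $z_{i,\rho}^N=1$.
    \item For each test $T$ and each answer $A$ to $T$, create two variables and the soft
      equation $u_{T,A}=v_{T,A}$. Call this equation $e_{T,A}$.
    \item For each test $T$, each $i$ and each $b\in\{1,\dots,N\}$, let $A^1,\dots,A^s$ be the
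      answers to $T$ whose $i$-th row is $b$. Add the crisp congruences
      \[
        z_{i,T_i}^{b-1}\equiv u_{T,A^1},\quad
        v_{T,A^1}\equiv u_{T,A^2},\quad\dots,\quad
        v_{T,A^s}\equiv z_{i,T_i}^{b}\pmod{q_i}.
      \]
      If $s=0$, add $z_{i,T_i}^{b-1}\equiv z_{i,T_i}^{b}\pmod{q_i}$ instead. Together with
      $e_{T,A^1},\dots,e_{T,A^s}$, these congruences form a path $P_{T,i}^b$ from
      $z_{i,T_i}^{b-1}$ to $z_{i,T_i}^{b}$.
  \end{enumerate}
  This takes polynomial time because $\ell$ is a constant.

  \smallskip\noindent\textbf{The input is a yes-instance.}
  Let $f$ satisfy all constraints, and apply $f$ entrywise to rows and matrices. Set
  $z_{i,\rho}^b$ to $0$ if $b<f(\rho)$ and to $1$ otherwise. Fix a test $T$, and note that $f(T)$
  is an answer to $T$. For each $i$, the concatenation of $P_{T,i}^1,\dots,P_{T,i}^N$ is a path
  that passes through every equation $e_{T,A}$ exactly once. Modulo $q_i$, give the residue $0$
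  to the variables before $e_{T,f(T)}$ on this path, and the residue $1$ to those after it. This
  agrees with the values of the $z$-variables, because $e_{T,f(T)}$ lies on $P_{T,i}^{f(T_i)}$.
  Each $u_{T,A}$ and $v_{T,A}$ receives exactly one residue modulo each $q_i$, and hence a value
  in $\ZZ_m$. Only the $k$ equations $e_{T,f(T)}$ are violated.

  \smallskip\noindent\textbf{The input is a no-instance.}
  Consider an assignment that satisfies all crisp equations. For every $i$ and $\rho$ we have
  $z_{i,\rho}^0\not\equiv z_{i,\rho}^N\pmod{q_i}$. So we can choose $b=g_i(\rho)$ with
  $z_{i,\rho}^{b-1}\not\equiv z_{i,\rho}^{b}\pmod{q_i}$. For every test $T$ and every $i$, the
  path $P_{T,i}^{g_i(T_i)}$ then contains a violated soft equation. Select one. It is of the form
  $e_{T,A}$ with $A_i=g_i(T_i)$.

  Say that a pair $i<j$ \emph{collides} on $T$ if the same equation was selected for $i$ and $j$.
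  For a given $T$, the number of violated equations $e_{T,A}$ is at least $\ell$ minus the number
  of colliding pairs. If $i<j$ collide on $T$, then $g_i(T_i)$ and $g_j(T_j)$ are rows of one
  answer, so
  \begin{equation}\label{eq:collide}
    \bigl(g_i(T_i)_j,\;g_j(T_j)_i\bigr)\in R_{ij}.
  \end{equation}

  Fix $i<j$, and fix the constraints that $T$ selects for all other pairs. Let the remaining
  constraint $R(x,y)$ range over $C$. The row $T_i$ then depends only on $x$, and $T_j$ depends
  only on $y$. So~\eqref{eq:collide} reads $(g(x),g'(y))\in R$ for two fixed functions
  $g,g'\colon V\to D$. Define $f$ at random by setting $f(w)$ to $g(w)$ or $g'(w)$ with equal
  probability, independently for each $w\in V$. Every constraint with $(g(x),g'(y))\in R$ is
  satisfied by $f$ with probability at least $1/4$. As $f$ never satisfies more than $\eta|C|$
  constraints, there are at most $4\eta|C|$ such constraints.

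  Hence each pair collides on at most $4\eta k$ tests, and the cost of the assignment is at least
  \[
    \ell k-\binom{\ell}{2}\cdot4\eta k>(\ell-2\eta\ell^2)k.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
  Let $\ell=\omega(m)$. No algorithm achieves a factor below $1$, since it would have to both
  accept and reject an instance of minimum cost $k=1$. So we may assume that $\ell\geq2$ and
  $\eps\leq\ell-1$. Put $\eta=\eps/(2\ell^2)$. By Lemma~\ref{lem:reduction}, a
  factor-$(\ell-\eps)$ FPT-approximation algorithm for \minlin{m} would place \gapcsp{} in FPT.
  By Theorem~\ref{thm:csp}, this contradicts the ETH.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have proved Theorem~\ref{thm:main} using changes of variables, minimum cuts and one
reduction. The proof bypasses the two auxiliary theorems of~\cite{source}, on balanced subgraph
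covering and on \textsc{$p$-Split Min Cut}, which remain of independent interest.

Two recent manuscripts claim to refute the ETH; see the discussion in~\cite{aftereth}. We make
no use of these claims, and Lemma~\ref{lem:reduction} is unaffected by them. It excludes the
factor $\omega(m)-\eps$ under any hypothesis that implies the conclusion of
Theorem~\ref{thm:csp}. By parallel repetition, the Parameterized Inapproximability Hypothesis
(see~\cite{pih}) is one such hypothesis.

We end with two questions. Does the lower bound follow from $\mathrm{FPT}\neq\mathrm{W}[1]$
alone? Can \minlin{p^d} be solved in time $2^{O(k)}n^{O(1)}$ for fixed $p$ and $d$?

\begin{thebibliography}{DJO{\textsuperscript{+}}25b}

\bibitem[AS26]{alpay}
F.~Alpay and L.~Sario\u{g}lu.
Coordinatewise balanced covering for linear gain graphs, with an application to coset-list
Min-2-Lin over powers of two.
arXiv:2604.18661, 2026.

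\bibitem[BKM25]{bkm}
M.~Bafna, Karthik C.~S., and D.~Minzer.
Near optimal constant inapproximability under ETH for fundamental problems in parameterized
complexity.
In \emph{Proc.\ STOC}, 2025.

\bibitem[CFK{\textsuperscript{+}}15]{book}
M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and
S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem[CLL09]{cll}
J.~Chen, Y.~Liu, and S.~Lu.
An improved parameterized algorithm for the minimum node multiway cut problem.
\emph{Algorithmica}, 55(1), 2009.

\bibitem[CN07]{cn}
J.~Chuzhoy and J.~Naor.
The hardness of metric labeling.
\emph{SIAM J. Comput.}, 36(5), 2007.

\bibitem[DJO{\textsuperscript{+}}24]{rings}
K.~K. Dabrowski, P.~Jonsson, S.~Ordyniak, G.~Osipov, and M.~Wahlstr\"om.
Towards a parameterized approximation dichotomy of MinCSP for linear equations over finite
commutative rings.
arXiv:2410.09932, 2024.

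\bibitem[DJO{\textsuperscript{+}}25a]{talg}
K.~K. Dabrowski, P.~Jonsson, S.~Ordyniak, G.~Osipov, and M.~Wahlstr\"om.
Almost consistent systems of linear equations.
\emph{ACM Trans. Algorithms}, 2025. Preliminary version in SODA 2023.

\bibitem[DJO{\textsuperscript{+}}25b]{esa}
K.~K. Dabrowski, P.~Jonsson, S.~Ordyniak, G.~Osipov, and M.~Wahlstr\"om.
Parameterized approximability for modular linear equations.
In \emph{Proc.\ ESA}, 2025.

\bibitem[DJO{\textsuperscript{+}}26]{source}
K.~K. Dabrowski, P.~Jonsson, S.~Ordyniak, G.~Osipov, and M.~Wahlstr\"om.
Optimal FPT-approximability for modular linear equations.
arXiv:2604.10369, 2026.

\bibitem[Fei98]{feige}
U.~Feige.
A threshold of $\ln n$ for approximating set cover.
\emph{J. ACM}, 45(4), 1998.

\bibitem[GLR{\textsuperscript{+}}25]{pih}
V.~Guruswami, B.~Lin, X.~Ren, Y.~Sun, and K.~Wu.
Parameterized inapproximability hypothesis under ETH.
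\emph{J. ACM}, 2025. arXiv:2311.16587.

\bibitem[KKPW24]{flow2}
E.~J. Kim, S.~Kratsch, M.~Pilipczuk, and M.~Wahlstr\"om.
Flow-augmentation II: Undirected graphs.
\emph{ACM Trans. Algorithms}, 20(2), 2024.

\bibitem[KKPW25]{flow3}
E.~J. Kim, S.~Kratsch, M.~Pilipczuk, and M.~Wahlstr\"om.
Flow-augmentation III: Complexity dichotomy for Boolean CSPs parameterized by the number of
unsatisfied constraints.
\emph{SIAM J. Comput.}, 2025.

\bibitem[KPS{\textsuperscript{+}}26]{aftereth}
M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi.
After ETH: Foundations of subexponential parameterized algorithms.
arXiv:2612.03668, 2026.

\bibitem[Mar06]{marx}
D.~Marx.
Parameterized graph separation problems.
\emph{Theoret. Comput. Sci.}, 351(3), 2006.

\bibitem[MOR13]{mor}
D.~Marx, B.~O'Sullivan, and I.~Razgon.
Finding small separators in linear time via treewidth reduction.
\emph{ACM Trans. Algorithms}, 9(4), 2013.

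\bibitem[MR09]{mr}
D.~Marx and I.~Razgon.
Constant ratio fixed-parameter approximation of the edge multicut problem.
\emph{Inform. Process. Lett.}, 109(20), 2009.

\bibitem[Raz98]{raz}
R.~Raz.
A parallel repetition theorem.
\emph{SIAM J. Comput.}, 27(3), 1998.

\bibitem[RSV04]{rsv}
B.~Reed, K.~Smith, and A.~Vetta.
Finding odd cycle transversals.
\emph{Oper. Res. Lett.}, 32(4), 2004.

\bibitem[Zas89]{zaslavsky}
T.~Zaslavsky.
Biased graphs. I. Bias, balance, and gains.
\emph{J. Combin. Theory Ser. B}, 47(1), 1989.

\end{thebibliography}

\end{document}
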